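\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Subsonic Euler Flows with Vorticity in a Three-Dimensional Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady subsonic Euler flows with non-constant Bernoulli function in an infinitely long three-dimensional nozzle with straight ends and no symmetry. For planar and axisymmetric flows, the Bernoulli function can be prescribed upstream. We show that this fails in three dimensions, and we find what replaces it. First, for every such nozzle and every mass flux below the critical one, we construct classical subsonic flows, parallel at both ends, whose Bernoulli function is a prescribed small function of the drift, that is, of the renormalized travel time of a particle. In a generic nozzle these flows are rotational. Next, when the potential flow has no stagnation point, we prove a converse: for every flow with bounded gradient which is uniformly close to the potential flow and parallel at both ends, the Bernoulli function and the drift are functionally dependent. If the Bernoulli function is constant on the wall and the outlet section is star-shaped, then no downstream condition is needed, since a virial estimate forces the flow to become parallel. In this setting, a generic weakly sheared inflow therefore admits no steady flow with bounded gradient near the potential flow, however weak the shear is.
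\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of global subsonic flows with vorticity in a general infinitely long nozzle $\Omega\subset\R^3$. The flow obeys the steady isentropic Euler equations
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\p\Omega .
\end{equation}
Here $p=p(\rho)$ is smooth, with $p'>0$ and $p''>0$, and $c=\sqrt{p'(\rho)}$ is the sound speed. Let $h$ be the enthalpy, $h'(\rho)=p'(\rho)/\rho$, and write $\rho=R(h)$, $p=P(h)$. In terms of the vorticity $\omega=\curl u$ and the Bernoulli function $B=\frac12|u|^2+h$, the momentum equation reads
\begin{equation}\label{crocco}
u\times\omega=\nabla B .
\end{equation}
Thus $B$ is constant on streamlines, and the flow is rotational whenever $B$ is not constant. The flow is subsonic if $|u|<c$.

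Bers \cite{Bers} asked for global subsonic flows through an infinitely long nozzle. For irrotational flows the question was answered by Xie and Xin \cite{XX1} in the plane and by Du, Xin and Yan \cite{DXY} in all dimensions. The sonic limit of these flows was treated in \cite{HWW}. For rotational planar flows, Xie and Xin \cite{XX2} proved that one may prescribe upstream a Bernoulli function of small variation, subject to sign conditions at the walls. Their flow is unique, is bounded in $C^{1,\alpha}(\Omega)$, has positive axial velocity, and tends to parallel flows at both ends. This theorem has been extended to axisymmetric flows \cite{DD}, to non-isentropic flows \cite{CDX}, and to large vorticity and vortex sheets \cite{DXX,CHWX}; see \cite{WWW} for recent work and further references. All these results on rotational flows use a stream function, and therefore a symmetry. Without symmetry, rotational flows with prescribed inflow have been constructed in domains of finite length; see \cite{Alber,TX,BW} for incompressible flows and \cite{CX,Weng,WY} for subsonic ones. To our knowledge, the problem in an infinitely long three-dimensional nozzle has remained open. To state it we fix the nozzle and the reference flow.

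\smallskip
{\bf Assumptions on $\Omega$.} The closed nozzle $\overline\Omega$ is the image of a closed circular cylinder under a smooth diffeomorphism which preserves $x_3$, and
\begin{equation}\label{H1}
\Omega\cap\{\pm x_3\ge L_0\}=\Sigma_\pm\times\{\pm x_3\ge L_0\}
\end{equation}
for some $L_0>0$. We call these two sets the outlet and the inlet. The sections $\Sigma_\pm\subset\R^2$ are smooth, bounded and simply connected. The nozzle need not be close to a cylinder.

\smallskip
{\bf The potential flow.} Fix the Bernoulli constant of the irrotational flow, and choose the additive constant in $h$ so that it equals $0$. By \cite[Theorems 1.1 and 4.1]{DXY}, there is $M_c>0$ such that for each mass flux $m\in(0,M_c)$ there is exactly one uniformly subsonic potential flow $(\rho_0,u_0)$, $u_0=\nabla\varphi_0$. It is bounded in $C^{1,\alpha}(\Omega)$, and $u_0\to q_\pm e_3$ as $x_3\to\pm\infty$, with $q_\pm>0$. We fix $m$ from now on. The inequality $m<M_c$ is used only through the existence of this flow.

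\smallskip
Put $U(b,h)=\sqrt{2(b-h)}$. A parallel flow in a cylinder has constant enthalpy $h$ and velocity $U(B(x'),h)e_3$, where $x'=(x_1,x_2)$. For a small function $B_-\in C^2(\overline\Sigma_-)$, let $h_-$ be the constant near $-q_-^2/2$ for which $R(h_-)\int_{\Sigma_-}U(B_-,h_-)\,dx'=m$.

\begin{problem}\label{P}
Given $B_-$, find a subsonic solution $(\rho,u)$ of \eqref{euler}, of class $C^1$ up to the wall, such that $h-h_-$, $u-U(B_-(x'),h_-)e_3$ and their first derivatives tend to zero exponentially as $x_3\to-\infty$.
\end{problem}

Nothing is prescribed downstream. The exponential rate is automatic for flows which are bounded in $C^{1,\alpha}$ and converge to the given inflow (Remark \ref{rem-exp}).

\smallskip
{\bf The drift function.} Suppose that a flow tends to parallel flows with enthalpies $h_\pm$ at the two ends. On a streamline running from $x_3=-\infty$ to $x_3=+\infty$, let $t_L$ be the travel time from $x_3=-L$ to $x_3=L$, and set
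\begin{equation}\label{drift}
T=\lim_{L\to\infty}\Big(t_L-\frac{L}{U(B,h_-)}-\frac{L}{U(B,h_+)}\Big).
\end{equation}
On all other streamlines set $T=+\infty$. We regard $T$ as a function on $\overline\Omega$, and also as a function of the position $a\in\overline\Sigma_-$ of the streamline at $x_3=-\infty$. The drift of the potential flow is denoted by $T_0$. For functions of two variables we write $\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g$.

\begin{theorem}\label{main}
Let $\Omega$ and $m$ be as above, and let $0<\alpha<1$.

\smallskip
{\rm(i) (Existence.)} Let $f\in C_c^\infty(\R)$, with the convention $f(+\infty)=0$, and let $k\ge3$. For all small $|\eps|$, there is a uniformly subsonic solution of \eqref{euler} with mass flux $m$ such that
\[
B=\eps f(T)\quad\text{in }\Omega,\qquad \|(\rho-\rho_0,u-u_0)\|_{C^{k,\alpha}(\Omega)}\le C|\eps| .
\]
It converges exponentially in $C^{k-1,\alpha}$ to parallel flows at both ends. It solves Problem \ref{P} with $B_-=\eps f(T_0)+O(\eps^2)$ in $C^{k-1,\alpha}(\overline\Sigma_-)$.

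\smallskip
In {\rm(ii)} and {\rm(iii)} assume that
\begin{equation}\label{H2}
u_0\ne0\quad\text{in }\overline\Omega .
\end{equation}

{\rm(ii) (Rigidity.)} There is $\delta_0>0$ with the following property. Let $(\rho,u)$ solve Problem \ref{P}, with
\[
\|B_-\|_{C^1}+\|u-u_0\|_{L^\infty}\le\delta_0,\qquad \sup_\Omega|\nabla u|<\infty .
\]
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $B_-$ is constant on $\p\Sigma_-$, and $\Sigma_+$ is star-shaped;
\item[(b)] $(u_1,u_2)$ tends to zero and $\rho$ tends to a constant, uniformly as $x_3\to+\infty$.
\end{itemize}
Then the flow converges uniformly and exponentially to a parallel flow downstream. Its drift is continuous, and
\begin{equation}\label{law}
\{B_-,T\}=0\quad\text{in }\mathcal D'(\Sigma_-).
\end{equation}

{\rm(iii) (Non-existence.)} Let $\Sigma_+$ be star-shaped. Let $V\in C^2(\overline\Sigma_-)$ be constant on $\p\Sigma_-$, with $\{V,T_0\}\not\equiv0$. Then there is $\delta>0$ such that, for $0<|\eps|\le\delta$, Problem \ref{P} with $B_-=\eps V$ has no solution with
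\[
\|u-u_0\|_{L^\infty}\le\delta\quad\text{and}\quad\sup_\Omega|\nabla u|<\infty .
\]
Moreover, for each $K>1$ there is $\eps_K>0$ such that, for $0<|\eps|\le\eps_K$, it has no solution at all with
\begin{equation}\label{classK}
\|(\rho,u)\|_{C^{1,\alpha}(\Omega)}\le K,\qquad \rho\ge1/K,\qquad u_3\ge1/K,\qquad |u|/c\le1-1/K .
\end{equation}

{\rm(iv) (The drift is not constant.)} The function $T_0$ takes more than one finite value for a set of nozzles which is open and dense under smooth compactly supported deformations. If $\Omega=\{|x'|<r_0(x_3)\}$ with $r_0$ not constant, then \eqref{H2} holds, and $T_0$ is radial with a nondegenerate local minimum at $a=0$.
\end{theorem}

\begin{remark}
If $T_0$ is not constant, the profiles $V$ with $\{V,T_0\}\equiv0$ form a proper closed subspace. So the theorem of Xie and Xin fails in three dimensions for generic data. It fails already in every axisymmetric nozzle as in (iv), for each $V$ which is constant on the wall and has $\nabla V(0)\ne0$. Parts (i) and (ii) show what survives. As in the plane, the flows are parametrized by a function of one variable, but the level curves of the Bernoulli function are selected by the nozzle.
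\end{remark}

\begin{remark}
In (ii) and in the first assertion of (iii), the constants do not depend on the size of $\sup|\nabla u|$. Thus in (iii) any classical solution near $u_0$ has a gradient which is unbounded downstream. We do not decide whether such solutions exist, and we do not treat large shear. For solutions satisfying (b), part (iii) holds, with the same proof, without the hypotheses on $V|_{\p\Sigma_-}$ and on $\Sigma_+$.
\end{remark}

The role of the drift is classical in the linearized theory of secondary flows of Hawthorne \cite{Haw} and Lighthill \cite{Light}. To first order in $\eps$, the nozzle creates a streamwise vorticity proportional to $\eps\{V,T_0\}$. The idea of taking the Bernoulli function to be a function of a travel time is due to Lortz \cite{Lortz}, who used it for reflection symmetric equilibria with closed field lines; see also Drivas, Elgindi and Ginsberg \cite{DEG}. Our proof of (i) carries this idea over to infinite streamlines, where no symmetry is needed and stagnation points are allowed.

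The linearized theory gives no obstruction to existence, because a secondary flow could simply persist downstream. The main point of the paper is that it cannot persist with bounded vorticity. Its evolution is nonlinear beyond distances of order $1/|\eps|$, so this cannot be shown by an expansion in $\eps$. We use instead an exact virial estimate for the Clebsch potentials. It bounds the energy of the secondary flow up to $x_3=L$ by the oscillation of a renormalized action on the section $x_3=L$. We control this oscillation by averaging over the level curves of $B_-$. Conservation of the flow force, a quantity familiar from Benjamin \cite{Ben}, then gives exponential decay. An energy argument in the manner of Yudovich \cite{Yud} finally removes the streamwise vorticity.

Section 2 contains three preliminary lemmas. In Section 3 we construct the flows of part (i). The rigidity statement (ii) is proved in Section 4, and the non-existence statement (iii) in Section 5. In the last section we study $T_0$ and prove (iv).

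Throughout, $u=(v,u_3)$ and $w=v/u_3$. A prime on a differential operator refers to $x'$, and $\nabla^\perp=(-\p_2,\p_1)$. The space $C^{j,\alpha}_\gamma$ consists of the functions whose product with $\cosh(\gamma x_3)$ has finite $C^{j,\alpha}(\overline\Omega)$ norm; this norm is written $\|\cdot\|_{j,\gamma}$. For fixed $B$, the function $u\mapsto P(B-\frac12|u|^2)$ has gradient $-\rho u$ and Hessian $-A$, where
\[
A=\rho\,(\mathrm{Id}-c^{-2}u\otimes u).
\]
It is therefore strictly concave in the subsonic range. We write $A_0$ for the matrix $A$ of the potential flow.

\section{Preliminaries}

\subsection{Flows in a half-cylinder}

Let $(\Sigma,q)$ be one of the pairs $(\Sigma_\pm,q_\pm)$. Consider a $C^1$ solution of \eqref{euler} in $\overline\Sigma\times[0,\infty)$, with mass flux $m$, such that
\begin{equation}\label{small}
|u-qe_3|+|B|\le\delta_1 .
\end{equation}
Since $\dv(\rho u\,g(B))=0$ for every $C^1$ function $g$, the integral $\int_\Sigma\rho u_3\,g(B)\,dx'$ is the same on all sections. The function $h\mapsto R(h)U(0,h)$ has negative derivative at $-q^2/2$, because $q$ is subsonic. Hence there is a unique constant $h_*$ near $-q^2/2$ such that, with $\rho_*=R(h_*)$ and $U=U(B,h_*)$,
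\begin{equation}\label{hstar}
\int_\Sigma\frac{\rho u_3}{\rho_*U}\,dx'=|\Sigma| .
\end{equation}
Moreover $h_*=-q^2/2+O(\sup|B|)$. Put $p_*=P(h_*)$ and
\[
z=u-Ue_3=(v,z_3),\qquad I(t)=\int_\Sigma|z(x',t)|^2dx',\qquad F=\int_\Sigma(p-p_*+\rho u_3z_3)\,dx' .
\]
The flow force $F$ is independent of the section, by the third momentum equation and the conservation of $\int\rho u_3U$. Taylor's formula for $P(B-\frac12|u|^2)$ gives
\begin{equation}\label{D}
D:=p-p_*+\rho u\cdot z=\int_0^1(1-s)\,z\cdot A(u-sz)z\,ds\ge c_0|z|^2 .
\end{equation}

\begin{lemma}\label{decay}
There are $\delta_1\in(0,q/2)$ and $\kappa,C>0$, independent of the flow, such that the following holds under \eqref{small}. One has $F=0$ if and only if $\liminf_{t\to\infty}I(t)=0$, and in this case
\[
\int_t^\infty I(s)\,ds\le Ce^{-\kappa t}\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Let $\beta=1-q^2/c^2>0$, evaluated at the uniform flow $qe_3$. Norms below are those of $L^2(\Sigma)$. The integrand of $F$ is $D-\rho|v|^2$, so
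\[
F=\tfrac12\rho_*\big(\beta\|z_3\|^2-\|v\|^2\big)+O(\delta_1I).
\]
Thus $\liminf I=0$ implies $F=0$. Now assume $F=0$. Then $\|z_3\|^2\ge c_0I$ on every section, if $\delta_1$ is small.

Let $\sigma=\rho u_3/(\rho_*U)-1$. It has mean zero on each section by \eqref{hstar}, and
\[
\p_3\sigma+\dv'\frac{\rho v}{\rho_*U}=0,\qquad \sigma=\frac{\beta}{q}z_3+O(\delta_1|z|),\qquad p-p_*=-\rho_*qz_3+O(\delta_1|z|).
\]
Solve $\Delta'\psi=\sigma$ in $\Sigma$, $\p_n\psi=0$ on $\p\Sigma$. Then $\|\nabla'\psi\|_{H^1}\le C\|z\|$ and $\p_3\nabla'\psi=-\Pi\big(\rho v/(\rho_*U)\big)$, where $\Pi$ is the orthogonal projection onto gradients. Set
\[
J(t)=\int_\Sigma\rho u_3\,v\cdot\nabla'\psi\,dx',\qquad\text{so that}\quad|J|\le CI .
\]
The transverse momentum equation
\begin{equation}\label{trans}
\p_3(\rho u_3v)+\dv'(\rho v\otimes v)+\nabla'p=0
\end{equation}
gives
\begin{align*}
J'&=\int_\Sigma\Big(\rho\,v\otimes v:\nabla'^2\psi+(p-p_*)\sigma-\rho u_3v\cdot\Pi\frac{\rho v}{\rho_*U}\Big)dx'\\
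&=-\rho_*\beta\|z_3\|^2-\rho_*\|\Pi v\|^2+O(\delta_1I)\le-c_1I .
\end{align*}
Since $J$ is bounded, $I$ is integrable. Hence $\liminf I=0$, and $J$ decreases to $0$. It follows that $J\ge0$ and $J'\le-\kappa J$. Therefore $c_1\int_t^\infty I\le J(t)\le Ce^{-\kappa t}$.
\end{proof}

The equations are invariant under $(v,u_3)(x',x_3)\mapsto(-v,u_3)(x',-x_3)$. So the lemma holds in upstream half-cylinders as well. We apply it to $u_0$, all of whose derivatives are bounded by the Schauder estimates. By interpolation, $u_0-q_\pm e_3$ and all its derivatives are $O(e^{-\gamma|x_3|})$ for some $\gamma>0$. We enlarge $L_0$ so that
\begin{equation}\label{L0}
|u_0-q_\pm e_3|\le\delta_1/2\qquad\text{for }\pm x_3\ge L_0 .
\end{equation}

\begin{remark}\label{rem-exp}
Suppose that a flow is bounded in $C^{1,\alpha}$ in the inlet and converges uniformly to the parallel flow of Problem \ref{P}. By Lemma \ref{decay} and interpolation, $z$ and $h-h_-$ decay exponentially. So does $B-B_-$, because $\p_3B=-w\cdot\nabla'B$. A second interpolation gives the exponential decay in $C^1$ required in Problem \ref{P}.
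\end{remark}

\subsection{A div-curl problem in weighted spaces}

\begin{lemma}\label{divcurl}
Let $\gamma>0$ be small and $j\ge2$. Let $Z$, $\curl Z$ and $S$ belong to $C^{j-1,\alpha}_\gamma$, with $\int_\Omega S=0$. Then there is a unique $y\in C^{j,\alpha}_\gamma$ such that
\[
\curl y=\curl Z,\qquad \dv(A_0y)=S\quad\text{in }\Omega,\qquad y\cdot n=0\quad\text{on }\p\Omega .
\]
Moreover $\|y\|_{j,\gamma}\le C\big(\|Z\|_{j-1,\gamma}+\|\curl Z\|_{j-1,\gamma}+\|S\|_{j-1,\gamma}\big)$.
\end{lemma}

\begin{proof}
We may assume that the sum of the three norms is $1$. Since $\Omega$ is simply connected and $A_0n=\rho_0n$ on the wall, the problem is to find $y=Z+\nabla\phi$ with
\[
\int_\Omega A_0(Z+\nabla\phi)\cdot\nabla\psi=-\int_\Omega S\psi\qquad\text{whenever }\nabla\psi\in L^2(\Omega).
\]
The Poincar\'e inequality holds uniformly on the slabs $\Omega\cap\{t<x_3<t+1\}$; see \cite[Section 2.2]{DXY}. So, after subtraction of a constant, the $L^2$ norm of $\psi$ on such a slab is at most $C(1+|t|)^{1/2}\|\nabla\psi\|_{L^2}$. The right side is therefore a bounded functional of $\nabla\psi$. The Lax--Milgram lemma gives a unique $\nabla\phi$, with $\|\nabla\phi\|_{L^2}\le C$.

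For $t\ge0$ let $\mathcal I(t)=\int_{x_3>t}|\nabla\phi|^2$. Take $\psi=\eta(x_3)(\phi-\bar\phi)$, where $\eta$ rises from $0$ to $1$ on $[t,t+1]$ and $\bar\phi$ is the mean of $\phi$ on that slab. This gives
\begin{equation}\label{hole}
\mathcal I(t+1)\le C_1\big(\mathcal I(t)-\mathcal I(t+1)\big)+C_\gamma e^{-2\gamma t},
\end{equation}
with $C_1$ independent of $\gamma$. If $e^{-2\gamma}>C_1/(C_1+1)$, then $\mathcal I(t)\le Ce^{-2\gamma t}$. The inlet is treated in the same way.

Finally, enclose a slab of length three in a smooth contractible subdomain of $\Omega$. By the Poincar\'e lemma in H\"older spaces \cite[Chapter 8]{CDK}, on this subdomain $\curl Z=\curl\tilde Z$ with $\|\tilde Z\|_{C^{j,\alpha}}\le C\|\curl Z\|_{C^{j-1,\alpha}}$. Then $y-\tilde Z$ is the gradient of a solution of a conormal problem with smooth coefficients. The local Schauder estimate, which is uniform in the slab, completes the proof.
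\end{proof}

From now on $\gamma$ is fixed, so small that Lemma \ref{divcurl} and the decay of $u_0$ both hold.

\subsection{Clebsch potentials}

The following representation is classical (see \cite{Light}). We derive it from Weber's formula in order to have globally defined potentials for $C^1$ flows.

\begin{lemma}\label{clebsch}
Assume \eqref{H2}. Let $(\rho,u)$ solve Problem \ref{P}, with $\|B_-\|_{L^\infty}+\|u-u_0\|_{L^\infty}$ small. Then every streamline runs from $x_3=-\infty$ to $x_3=+\infty$. For $\pm t\ge L_0$, the position $X_t(a)$ at height $t$ of the streamline with label $a$ defines a $C^1$ diffeomorphism $X_t:\overline\Sigma_-\to\overline\Sigma_\pm$, and
\begin{equation}\label{jac}
(\rho u_3)(X_t(a),t)\,\det DX_t(a)=R(h_-)U(B_-(a),h_-)=:\mu(a).
\end{equation}
There are functions $W,\tau$ of class $C^1$ on $\overline\Omega$ such that
\begin{equation}\label{weber}
u=\nabla W-\tau\nabla B,\qquad u\cdot\nabla\tau=1,\qquad u\cdot\nabla W=|u|^2,\qquad \omega=\nabla B\times\nabla\tau .
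\end{equation}
\end{lemma}

\begin{proof}
Since $\inf|u_0|>0$, we have $u\cdot\nabla\varphi_0\ge c_0>0$. This proves the first assertion. In the ends $\p_tX_t=w(X_t,t)$, and $w$ decays exponentially in $C^1$ upstream. So the labels exist and $X_t$ is a $C^1$ diffeomorphism. Formula \eqref{jac} is the conservation of mass.

Let $x(s,a')$ be the particle path which starts at $(a',-L)$ at time $s=0$. Since $u\cdot\nabla u=-\nabla h$,
\[
\p_s\big(u\cdot\p_{a'}x\big)=\p_{a'}\big(\tfrac12|u|^2-h\big)=\p_{a'}\big(|u|^2-B\big).
\]
Regard $s$ and $a'$ as functions of $x$, and put
\[
\tau_L=s-\frac{L}{U(B,h_-)},\qquad W_L=\int_0^s|u|^2ds-L\,U(B,h_-).
\]
Integrating in $s$ and using $\p_bU=1/U$, we find
\[
u\cdot dx=dW_L-\tau_L\,dB+v(a',-L)\cdot da' .
\]
The functions $v$, $\ 1/u_3-1/U(B,h_-)$ and $|u|^2/u_3-U(B,h_-)$ decay exponentially in $C^1$ upstream. Hence, as $L\to\infty$, the last term tends to zero, and $\tau_L,W_L$ converge locally in $C^1$. The limits satisfy \eqref{weber}. The formula for $\omega$ holds first in distributions, and then pointwise by continuity.
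\end{proof}

\section{The existence of rotational subsonic flows}

In this section we prove Theorem \ref{main}(i). Condition \eqref{H2} is not assumed. The difficulty is that an iteration with prescribed $B_-$ produces a vorticity which does not decay downstream. We avoid this by updating $B$ to a function of the current drift at each step.

\subsection{Reformulation of the problem}

Let $\chi(x_3)$ be smooth, equal to $0$ for $x_3\le L_0$ and to $1$ for $x_3\ge L_0+1$. Put $\xi_\pm(x_3)=x_3\,\chi(\pm x_3)$. For $j=k-1$ and $j=k$, let $\mathcal X_j$ be the Banach space of pairs $(y,B)$ with $y\cdot n=0$ on the wall and
\[
\|(y,B)\|_{\mathcal X_j}=\|y\|_{j,\gamma}+\|B\|_{C^{j,\alpha}(\Omega)}+\|\p_3B\|_{j-1,\gamma}<\infty .
\]
The function $B$ has limits $B_\pm(x')$ as $x_3\to\pm\infty$. For small $B$, the implicit function theorem gives constants $h_\pm$ near $-q_\pm^2/2$, depending smoothly on $B$, with
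\begin{equation}\label{flux}
R(h_\pm)\int_{\Sigma_\pm}U(B_\pm,h_\pm)\,dx'=m .
\end{equation}
Write $U_\pm=U(B(x),h_\pm)$, and define
\begin{equation}\label{ansatz}
\begin{gathered}
u=u_0+y+\sum_\pm\xi_\pm'\,(U_\pm-q_\pm)e_3,\qquad r=1-u_3\sum_\pm\frac{\xi_\pm'}{U_\pm},\\
N(y,B)=\dv\big(R(B-\tfrac12|u|^2)\,u\big).
\end{gathered}
\end{equation}
The field $u$ is tangent to the wall. For $\pm x_3\ge L_0+1$ we have $u-U_\pm e_3=u_0-q_\pm e_3+y$, which decays in $C^{j,\alpha}$ like $e^{-\gamma|x_3|}$. Also $\dv(R(h_\pm)U_\pm e_3)=R(h_\pm)\p_3B/U_\pm$. Hence $u$, $r$ and $N$ are smooth maps, with bounded derivatives, from a small ball of $\mathcal X_j$ into $C^{j,\alpha}$, $C^{j,\alpha}_\gamma$ and $C^{j-1,\alpha}_\gamma$ respectively. By \eqref{flux} and the definition of $A_0$,
\begin{equation}\label{Nprop}
\int_\Omega N(y,B)=0,\qquad N(0,0)=0,\qquad D_yN(0,0)y=\dv(A_0y).
\end{equation}

Let $\mathcal B$ be the closed ball of small radius $\delta$ in $\mathcal X_k$. For $(y,B)\in\mathcal B$ we have $u_3\ge q_\pm/2$ in the ends. Let $\Phi_t$ be the flow of $u$. On the open set of points whose streamline runs from $-\infty$ to $+\infty$, define
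\[
\mathcal S^\pm S(x)=\int_0^\infty S(\Phi_{\pm t}x)\,dt,\qquad s^\pm=\mathcal S^\pm r,\qquad T=s^-+s^+ .
\]
Elsewhere put $T=+\infty$. Then $u\cdot\nabla s^\pm=\mp r$ and $u\cdot\nabla T=0$. If $u\cdot\nabla B=0$, then $r=1-u\cdot\nabla\sum_\pm\xi_\pm/U_\pm$, so $T$ is the drift \eqref{drift}. In particular $T=T_0$ when $(y,B)=(0,0)$.

\subsection{Estimates along streamlines}

A streamline crosses each end at most once, and $r=1$ for $|x_3|\le L_0$. So $T$ differs by a uniformly bounded amount from the time spent in $\{|x_3|\le L_0\}$. It follows that $T$ is bounded below, and that it is continuous in $x$ and in $(y,B)$ with values in $(-\infty,+\infty]$. A dot will denote differentiation along a line segment in $\mathcal B$.

\begin{lemma}\label{transport}
For each $M$ there are $\varrho,C>0$ with the following property. Let $(y,B)\in\mathcal B$ and $T(x)\le M$. Then, on $Q=\overline\Omega\cap B_\varrho(x)$,
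\[
\|s^\pm\|_{C^{k,\alpha}(Q)}\le Ce^{-\gamma(\pm x_3)_+},\qquad
\|\dot s^\pm\|_{C^{k-1,\alpha}(Q)}\le Ce^{-\gamma(\pm x_3)_+}\|(\dot y,\dot B)\|_{\mathcal X_{k-1}} .
\]
\end{lemma}

\begin{proof}
In the ends, parametrize streamlines by height. They solve $dX/dt=w(X,t)$, and the $C^{k,\alpha}$ norm of $w$ near height $t$ is at most $Ce^{-\gamma|t|}$. This bound is integrable in $t$. By Gronwall's inequality, the map sending a point of an end to the position of its streamline at any other height in that end is bounded in $C^{k,\alpha}$, uniformly in both heights. The streamline of $x$ spends a time at most $M+C$ in the middle part, and over such times $\Phi_t$ is bounded in $C^{k,\alpha}$. For small $\varrho$, the same holds for the tube $\mathcal T$ of streamlines which meet $Q$.

Split the integral $\mathcal S^\pm S$ into a piece of bounded duration and pieces of the form $\int(S/u_3)(X(t),t)\,dt$ in the ends. The chain rule gives, for $j=k-1$ and $j=k$,
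\begin{equation}\label{Sest}
\|\mathcal S^\pm S\|_{C^{j,\alpha}(Q)}\le Ce^{-\gamma(\pm x_3)_+}\|S\|_{C^{j,\alpha}_\gamma(\mathcal T)} .
\end{equation}
With $S=r$ this is the first estimate. After decreasing $\varrho$ we have $T\le M+1$ on $\mathcal T$. So the first estimate holds near every point of $\mathcal T$.

Differentiate $u\cdot\nabla s^\pm=\mp r$ along the segment. Since $s^\pm$ vanishes at $x_3=\pm\infty$, we get
\[
\dot s^\pm=\mathcal S^\pm\big(\dot r\pm\dot u\cdot\nabla s^\pm\big).
\]
In the ends,
\[
\dot u\cdot\nabla s^\pm=\dot v\cdot\nabla's^\pm+\dot u_3\big(\mp r/u_3-w\cdot\nabla's^\pm\big),\qquad \dot v=(\dot y_1,\dot y_2).
\]
Each term contains an exponentially decaying factor. Hence the norm of $\dot r\pm\dot u\cdot\nabla s^\pm$ in $C^{k-1,\alpha}_\gamma(\mathcal T)$ is at most $C\|(\dot y,\dot B)\|_{\mathcal X_{k-1}}$. Now apply \eqref{Sest} with $j=k-1$.
\end{proof}

\subsection{Proof of the existence statement}

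{\bf Step 1. The iteration map.} Let $g(t)=-\int_t^\infty sf'(s)\,ds$, and choose $M$ so that $f$ and $g$ vanish on $[M-1,+\infty]$. For $(y,B)\in\mathcal B$ put
\[
\hat B=\eps f(T),\qquad Z=-s^-\nabla\hat B+\eps\nabla\big(\chi\,g(T)\big).
\]
Both are understood to be zero where $T>M-1$. Since $g'(t)=tf'(t)$ and $\nabla\hat B\times\nabla T=0$, we have
\begin{gather*}
Z=\big(\chi s^+-(1-\chi)s^-\big)\nabla\hat B+\eps\chi'g(T)e_3,\\
\curl Z=\nabla\hat B\times\nabla s^-=-\nabla\hat B\times\nabla s^+ .
\end{gather*}
The first expression for $\curl Z$ decays upstream and the second decays downstream. In the ends we also have $\p_3\hat B=-w\cdot\nabla'\hat B$. Lemma \ref{transport} therefore gives
\begin{equation}\label{high}
\|(0,\hat B)\|_{\mathcal X_k}+\|Z\|_{k-1,\gamma}+\|\curl Z\|_{k-1,\gamma}\le C|\eps| .
\end{equation}
For two elements of $\mathcal B$, we integrate the second estimate of that lemma along the segment joining them, and obtain
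\begin{equation}\label{low}
\begin{split}
\|(0,\hat B_1-\hat B_2)\|_{\mathcal X_{k-1}}&+\|Z_1-Z_2\|_{k-2,\gamma}+\|\curl(Z_1-Z_2)\|_{k-2,\gamma}\\
&\le C|\eps|\,\|(y_1-y_2,B_1-B_2)\|_{\mathcal X_{k-1}} .
\end{split}
\end{equation}
By Lemma \ref{divcurl}, there is a unique tangent field $\hat y\in C^{k,\alpha}_\gamma$ with
\[
\curl\hat y=\curl Z,\qquad \dv(A_0\hat y)=\dv(A_0y)-N(y,\hat B).
\]

{\bf Step 2. Contraction.} By \eqref{Nprop}, \eqref{high} and Lemma \ref{divcurl} with $j=k$,
\[
\|(\hat y,\hat B)\|_{\mathcal X_k}\le C\big(|\eps|+\|y\|_{k,\gamma}^2\big).
\]
By \eqref{Nprop}, \eqref{low} and Lemma \ref{divcurl} with $j=k-1$, the map $(y,B)\mapsto(\hat y,\hat B)$ has Lipschitz constant at most $C(|\eps|+\delta)$ for the norm of $\mathcal X_{k-1}$. The ball $\mathcal B$ is complete for this norm. Choose $\delta$ small and then $|\eps|$ small. The map has a unique fixed point in $\mathcal B$, and $\|(y,B)\|_{\mathcal X_k}\le C|\eps|$.

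{\bf Step 3. The fixed point is an Euler flow.} Put $\rho=R(B-\frac12|u|^2)$. At the fixed point $N(y,B)=0$, which is the continuity equation. The mass flux is $m$ by \eqref{flux}. Since $B=\eps f(T)$, we have $u\cdot\nabla B=0$, and $T$ is the drift of $u$. On $\{T<\infty\}$ put
\begin{equation}\label{tau}
\tau=s^-+\sum_\pm\xi_\pm/U_\pm .
\end{equation}
Then $u\cdot\nabla\tau=1$. By \eqref{ansatz},
\[
\omega=\nabla B\times\nabla s^-+\sum_\pm\frac{\xi'_\pm}{U_\pm}\nabla B\times e_3=\nabla B\times\nabla\tau .
\]
Hence $u\times\omega=(u\cdot\nabla\tau)\nabla B-(u\cdot\nabla B)\nabla\tau=\nabla B$. On the open set $\{T>M-1\}$, both $B$ and $\omega$ vanish. So \eqref{crocco} holds in all of $\Omega$.

The estimate in $C^{k,\alpha}$, uniform subsonicity and the behaviour at the ends follow from \eqref{ansatz}. Comparing $(y,B)$ with $(0,0)$ in \eqref{low} gives $B=\eps f(T_0)+O(\eps^2)$ in $C^{k-1,\alpha}$. This proves Theorem \ref{main}(i). \qed

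\begin{remark}
Assume \eqref{H2}. By Lemma \ref{clebsch}, every Euler flow of the form \eqref{ansatz} with $(y,B)\in\mathcal B$ and $B=\eps f(T)$ is a fixed point. So $\eps f$ determines the flow uniquely in this class.
\end{remark}

\section{Rigidity of flows with bounded gradient}

In this section we prove Theorem \ref{main}(ii). We assume \eqref{H2}, and we consider a solution of Problem \ref{P} with $\|B_-\|_{C^1}+\|u-u_0\|_{L^\infty}\le\delta_0$. For small $\delta_0$, Lemma \ref{clebsch} applies. By \eqref{L0}, condition \eqref{small} holds in the outlet. We use the notation of Section 2.1 there, and write $h_+,\rho_+,p_+$ for $h_*,\rho_*,p_*$. For a function $G$ in the outlet we put $G_t(a)=G(X_t(a),t)$. By \eqref{jac}, the Jacobian of $X_t$ is bounded above and below by fixed positive constants.

\subsection{A virial estimate}

\begin{proposition}\label{virial}
Suppose that condition {\rm(a)} holds and that $\omega$ is bounded. If $\delta_0$ is small, independently of $\sup|\omega|$, then
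\[
H(L):=\int_{L_0}^LI(t)\,dt=o(L)\qquad\text{as }L\to\infty .
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\Omega$, $m$ and the gas. The terms $O(1)$ and $o(L)$ may depend on the solution. The symbol $\iint$ denotes integration over $\Sigma_+\times(L_0,L)$. We choose the origin so that $x'\cdot n\ge0$ on $\p\Sigma_+$.

With $U=U(B,h_+)$ and the potentials of Lemma \ref{clebsch}, define
\[
G=U\,(W-Ux_3),\qquad E=\frac WU+U\tau-2x_3 .
\]
From \eqref{weber} and $\nabla U=\nabla B/U$ one obtains the exact identities
\begin{equation}\label{ident}
\nabla G=Uz+E\nabla B,\qquad u\cdot\nabla\frac GU=u\cdot z,\qquad u\cdot\nabla E=\frac{|z|^2}{U}.
\end{equation}
The last one implies
\begin{equation}\label{Ebound}
\|E_L\|_{L^1(\Sigma_-)}\le CH(L)+O(1),\qquad \|E_L\|_{L^\infty(\Sigma_-)}\le CL+O(1).
\end{equation}

{\bf Step 1. The energy is bounded by the oscillation of $G$.} Multiply the second identity in \eqref{ident} by $\rho$ and integrate. By \eqref{D} and \eqref{jac},
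\begin{equation}\label{v1}
\iint D=\int_{\Sigma_-}\frac{G_L}{U}\,\mu\,da+\iint(p-p_+)+O(1).
\end{equation}
Next, take the scalar product of \eqref{trans} with $x'$ and integrate. This gives
\begin{equation}\label{v2}
2\iint(p-p_+)+\iint\rho|v|^2=\int_{L_0}^L\oint_{\p\Sigma_+}(p-p_+)\,x'\cdot n+O(1).
\end{equation}
The function $B$ is constant on the wall, so $\p_3G=Uz_3$ there. By the concavity of $u\mapsto P(B-\frac12|u|^2)$,
\[
p-p_+\le-\rho_+Uz_3=-\rho_+\p_3G\qquad\text{on the wall}.
\]
Introduce the weighted boundary mean
\[
\ell_L=\frac1{2|\Sigma_+|}\oint_{\p\Sigma_+}G(x',L)\,x'\cdot n .
\]
Since $x'\cdot n\ge0$, \eqref{v2} yields $\iint(p-p_+)\le-\rho_+|\Sigma_+|\,\ell_L+O(1)$. By \eqref{hstar}, $\rho_+|\Sigma_+|=\int_{\Sigma_-}U^{-1}\mu\,da$. We insert this in \eqref{v1} and use $D\ge c_0|z|^2$. The result is
\begin{equation}\label{v3}
H(L)\le C\|G_L-\ell_L\|_{L^1(\Sigma_-)}+O(1).
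\end{equation}

{\bf Step 2. Averaging over the level curves of $B_-$.} The field $Y=\nabla^\perp B_-$ is $C^1$, divergence free and tangent to $\p\Sigma_-$. It generates an area preserving flow on $\overline\Sigma_-$. Let $\bar E_L$ be the long time average of $E_L$ along this flow, which exists almost everywhere by Birkhoff's theorem. It is bounded and invariant, and $\|\bar E_L\|_{L^1}\le\|E_L\|_{L^1}$.

Take the two-dimensional curl of the first identity in \eqref{ident} on the section $x_3=L$. This gives $\{E,B\}=-\curl'(Uv)$. The right side is bounded by $C|\omega|$, since $\curl'v=\omega_3$ and $|\nabla B|\le|u||\omega|$. Passing to the labels, we get
\[
|Y\cdot\nabla E_L|\le C\sup|\omega|\qquad\text{for all }L .
\]
Let $\Sigma'=\{a:\nabla B_-(a)\ne0\}$. By Sard's theorem and the coarea formula, almost every $a\in\Sigma'$ lies on a regular level set of $B_-$ which does not meet $\p\Sigma_-$. The orbit of such a point is closed, with a finite period $\pi(a)$. Hence $|E_L(a)-\bar E_L(a)|\le C\pi(a)\sup|\omega|$ for all $L$. By the second bound in \eqref{Ebound} and dominated convergence,
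\begin{equation}\label{v4}
\|E_L-\bar E_L\|_{L^1(\Sigma')}=o(L).
\end{equation}

Invariance of $\bar E_L$ gives $\int_{\Sigma_-}\bar E_L\,Y\cdot\nabla\psi=0$ for every $\psi\in C^1(\R^2)$. Thus $\bar E_L\nabla B_-$, extended by zero, is the gradient of a Lipschitz function $\Gamma$ on $\R^2$. The complement of $\Sigma_-$ is connected, so we may take $\Gamma=0$ there. The Poincar\'e inequality in $\Sigma_-$ and \eqref{Ebound} give
\begin{equation}\label{v5}
\|\Gamma\|_{L^1(\Sigma_-)}\le C\|\nabla B_-\|_{L^\infty}\|E_L\|_{L^1}\le C\delta_0H(L)+O(1).
\end{equation}

{\bf Step 3. Conclusion.} On $\Sigma_+$ consider the Lipschitz function $\tilde G=G(\cdot,L)-\Gamma\circ X_L^{-1}$. Its weighted boundary mean is $\ell_L$, because $\Gamma=0$ on $\p\Sigma_-$. Since $B(\cdot,L)=B_-\circ X_L^{-1}$, \eqref{ident} gives
\[
\nabla'\tilde G=Uv+\big((E_L-\bar E_L)\circ X_L^{-1}\big)\nabla'B .
\]
Here $\nabla'B$ is bounded uniformly in $L$, and it vanishes outside $X_L(\Sigma')$. The Poincar\'e and trace inequalities in $W^{1,1}(\Sigma_+)$, together with \eqref{v4}, give $\|\tilde G-\ell_L\|_{L^1(\Sigma_+)}=o(L)$. Combining this with \eqref{v3} and \eqref{v5}, we arrive at
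\[
H(L)\le C\delta_0H(L)+o(L).
\]
It remains to take $C\delta_0\le1/2$.
\end{proof}

\subsection{Decay of the streamwise vorticity}

Decay of $v$ does not by itself imply decay of $\omega_3=\curl'v$, since $\omega_3$ might mix to small scales. The next proposition excludes this.

\begin{proposition}\label{vort}
Suppose that $\sup|\nabla u|<\infty$ and $\liminf_{t\to\infty}I(t)=0$. Then $z$, $h-h_+$ and $\omega_3$ tend to zero uniformly and exponentially as $x_3\to+\infty$.
\end{proposition}

\begin{proof}
Here the constants may depend on the solution, and $\kappa>0$ may decrease from line to line.

{\bf Step 1. The pressure.} Since $\nabla h=-u\cdot\nabla u$ is bounded, $z$ and $h$ are Lipschitz. By Lemma \ref{decay} and interpolation, $|z|+|h-h_+|\le Ce^{-\kappa x_3}$.

For $C^1$ fields, $\dv(u\cdot\nabla u-u\dv u)=\operatorname{tr}(\nabla u)^2-(\dv u)^2$ in the weak sense. We also have $\dv u=-c^{-2}u\cdot\nabla h$. So $h$ is a weak solution of the conormal problem
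\[
\dv\big(\nabla h-c^{-2}(u\cdot\nabla h)u\big)=(\dv u)^2-\operatorname{tr}(\nabla u)^2,\qquad \p_nh=u\cdot(u\cdot\nabla)n\ \text{ on the wall}.
\]
This problem is uniformly elliptic. Its coefficients and boundary data are Lipschitz, and its right side is bounded. Hence $h$ is bounded in $C^{1,\alpha}$ in the outlet \cite[Chapter 5]{Lieb}. By interpolation, $|\nabla h|\le Ce^{-\kappa x_3}$. The third momentum equation now gives
\begin{equation}\label{divv}
\dv'v=-c^{-2}u\cdot\nabla h+\frac{\p_3h+v\cdot\nabla'u_3}{u_3}=O(e^{-\kappa x_3}).
\end{equation}

{\bf Step 2. A limit along streamlines.} Put $\lambda=\omega_3/(\rho u_3)$. By \eqref{weber}, $\omega_3=\{B,\tau\}$ on each section. So \eqref{jac} gives
\begin{equation}\label{lambda}
\mu\lambda_t=\{B_-,\tau_t\}\qquad\text{on }\Sigma_- .
\end{equation}
We have $\p_t\tau_t=(1/u_3)_t$ and $u_3^2=2B-2h-|v|^2$. Therefore
\[
\p_t\lambda_t=\Big(\frac{\{B,1/u_3\}}{\rho u_3}\Big)_t=\Big(\frac{\{B,h+\frac12|v|^2\}}{\rho u_3^4}\Big)_t=O(e^{-\kappa t}).
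\]
Hence $\lambda_t=\lambda_\infty+O(e^{-\kappa t})$, with $\lambda_\infty$ continuous on $\overline\Sigma_-$. Set $\varpi=\rho u_3\,\lambda_\infty\circ X_{x_3}^{-1}$. This function is bounded, and
\[
\p_3\varpi+\dv'(w\varpi)=0\ \text{ weakly},\qquad \omega_3-\varpi=O(e^{-\kappa x_3}).
\]

{\bf Step 3. The limit is zero.} On each section solve $\Delta'\psi=\varpi$, $\psi|_{\p\Sigma_+}=0$. Then $\nabla'\psi$ is uniformly bounded. The field $\tilde v=v-\nabla^\perp\psi$ is tangent to $\p\Sigma_+$. By \eqref{divv} and Step 2, its divergence and curl are $O(e^{-\kappa t})$ in $L^\infty$. The constant in the $L^\nu$ Calder\'on--Zygmund estimate grows linearly as $\nu\to\infty$, and $u_3$ is Lipschitz. So $\tilde w=\tilde v/u_3$ satisfies
\[
\|\tilde w(\cdot,t)\|_{W^{1,\nu}(\Sigma_+)}\le C\nu e^{-\kappa t}\qquad(2\le\nu<\infty),
\]
with $C$ and $\kappa$ independent of $\nu$.

Let $\mathcal K(t)=\int_{\Sigma_+}|\nabla'\psi|^2dx'$. This function is Lipschitz, since $\p_3\varpi$ is bounded in $H^{-1}(\Sigma_+)$. It tends to zero as $t\to\infty$, since $v$ and $\tilde v$ do. Using $w\cdot\nabla'\psi=\tilde w\cdot\nabla'\psi$, we compute
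\[
\mathcal K'=-2\int\Delta'\psi\;\tilde w\cdot\nabla'\psi=\int\Big(2\sum_{i,j}\p_i\tilde w_j\,\p_i\psi\,\p_j\psi-\dv'\tilde w\,|\nabla'\psi|^2\Big).
\]
The boundary terms vanish because $\tilde w$ is tangent and $\psi=0$ on $\p\Sigma_+$. H\"older's inequality gives $|\mathcal K'|\le C\nu e^{-\kappa t}\mathcal K^{1-1/\nu}$. Integrating from $t$ to $\infty$, we find $\mathcal K(t)\le(Ce^{-\kappa t})^\nu$, with $C$ independent of $\nu$. Let $\nu\to\infty$. Then $\mathcal K(t)=0$ for large $t$. Hence $\lambda_\infty=0$ and $\omega_3=O(e^{-\kappa x_3})$.
\end{proof}

\subsection{Proof of the rigidity statement}

In case (a), Proposition \ref{virial} gives $\liminf I=0$. In case (b), the limit of $h$ satisfies \eqref{hstar}, so it equals $h_+$, and $I\to0$. In both cases Proposition \ref{vort} applies. Since $\p_3B=-w\cdot\nabla'B$ decays exponentially, $B$ has a uniform limit $B_+(x')$. Thus the flow converges exponentially to a parallel flow.

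The functions $T^t=\tau_t-t/U(B_-,h_+)$ are $C^1$ on $\overline\Sigma_-$, and $\p_tT^t=(1/u_3-1/U)_t=O(e^{-\kappa t})$. So they converge uniformly. By the construction of $\tau$, the limit is the drift $T$. By \eqref{lambda}, $\{B_-,T^t\}=\mu\lambda_t\to0$ uniformly. Therefore
\begin{equation}\label{weaklaw}
\int_{\Sigma_-}T\,\{B_-,\vartheta\}\,da=0\qquad\text{for all }\vartheta\in C_c^\infty(\Sigma_-).
\end{equation}
This is \eqref{law}, and Theorem \ref{main}(ii) is proved. \qed

\section{Non-existence for a prescribed Bernoulli function}

We assume \eqref{H2} and prove Theorem \ref{main}(iii). The first lemma compares $T$ with $T_0$, without using the size of $\sup|\nabla u|$.

\begin{lemma}\label{closeT}
For the flows in Theorem \ref{main}{\rm(ii)}, $\|T-T_0\|_{L^1(\Sigma_-)}$ tends to zero uniformly as $d:=\|B_-\|_{L^\infty}+\|u-u_0\|_{L^\infty}\to0$.
\end{lemma}

\begin{proof}
Lemma \ref{decay} applies in both ends, and its constants are independent of the flow. In the inlet $h_*=h_-$. Hence $\int_{|x_3|>L}|z|\,dx\le Ce^{-\kappa L/2}$. Let $T^{(L)}(a)$ be the expression under the limit in \eqref{drift}. Along the streamline with label $a$,
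\[
T-T^{(L)}=\int_{|x_3|>L}\Big(\frac1{u_3}-\frac1U\Big)dx_3,\qquad X_{-L}(a)-a=\int_{-\infty}^{-L}w\,dx_3 .
\]
Both integrands are $O(|z|)$. By \eqref{jac},
\[
\|T-T^{(L)}\|_{L^1}+\|X_{-L}-\mathrm{id}\|_{L^1}\le Ce^{-\kappa L/2}.
\]

Let $\Theta_L(x')$ be the travel time in the potential flow from $(x',-L)$ to $\{x_3=L\}$, diminished by $L/q_-+L/q_+$. Then $\Theta_L\to T_0$ uniformly as $L\to\infty$, and $T_0$ is Lipschitz by Lemma \ref{transport}. Now fix $L$. By Gronwall's inequality, with the Lipschitz constant of $u_0$, the particle paths of $u$ and $u_0$ starting at $(x',-L)$ stay within $C_Ld$ of each other until they cross $x_3=L$. Also $U(B,h_\pm)=q_\pm+O(d)$. So $|T^{(L)}-\Theta_L\circ X_{-L}|\le C_Ld$. Altogether,
\[
\|T-T_0\|_{L^1}\le Ce^{-\kappa L/2}+C\|\Theta_L-T_0\|_{L^\infty}+C_Ld .
\]
Choose first $L$ large and then $d$ small.
\end{proof}

\begin{lemma}\label{compact}
Let $(\rho^j,u^j)$ solve Problem \ref{P} with $\|B^j_-\|_{L^\infty}\to0$, and suppose that \eqref{classK} holds with a fixed $K$. Then $\|u^j-u_0\|_{L^\infty(\Omega)}\to0$.
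\end{lemma}

\begin{proof}
We begin with an observation. Consider a flow in $\Omega$, or in one of the cylinders $\Sigma_\pm\times\R$, with $B\equiv0$, mass flux $m$ and the bounds \eqref{classK}. Suppose that \eqref{small} and $F=0$ hold in an upstream half-cylinder. Then the flow is the potential flow of that domain. Indeed, $\omega\to0$ upstream, by Lemma \ref{decay} and the $C^{1,\alpha}$ bound. By \eqref{crocco}, $\omega=\lambda\rho u$ with $\lambda$ continuous. Since $\dv\omega=0$, the factor $\lambda$ is constant on streamlines. All streamlines come from $-\infty$, so $\omega\equiv0$. The uniqueness theorem of \cite{DXY} now applies.

Since $u_3^j\ge1/K$, we have $\sup|B^j|=\sup|B_-^j|\to0$. Fix $0<\delta\le\delta_1/4$. Let $t_j$ be the lowest height at which the maximum of $|u^j-u_0|$ over the section equals $\delta$, and put $t_j=+\infty$ if there is no such height. For large $j$ we have $t_j>-\infty$.

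Suppose that a subsequence of $t_j$ is bounded, or tends to $-\infty$. Then a subsequence of $u^j$, or of $u^j(\cdot+t_je_3)$ respectively, converges locally in $C^1$. The flow force of $u^j$ in the inlet is zero, so the observation applies to the limit. But the limit differs from the potential flow by $\delta$ on one section. This is a contradiction. Hence $t_j\to+\infty$.

As $\delta$ was arbitrary, $u^j\to u_0$ locally uniformly. Evaluating on $x_3=L_0$, we see that the flow force of $u^j$ in the outlet tends to that of $u_0$, which is zero. The flow force is conserved along the whole outlet. So if $t_j<\infty$ along a subsequence, the translates $u^j(\cdot+t_je_3)$ lead to the same contradiction in $\Sigma_+\times\R$. Therefore $t_j=+\infty$ for all large $j$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(iii).} Since $\{V,T_0\}\not\equiv0$, there is $\vartheta\in C_c^\infty(\Sigma_-)$ with $\int T_0\{V,\vartheta\}\,da=1$. Suppose that Problem \ref{P} with $B_-=\eps V$, $0<|\eps|\le\delta$, has a solution with bounded gradient and $\|u-u_0\|_{L^\infty}\le\delta$. For small $\delta$, Theorem \ref{main}(ii) applies. Dividing \eqref{weaklaw} by $\eps$, we get $\int T\{V,\vartheta\}\,da=0$. Hence
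\[
1\le\|\{V,\vartheta\}\|_{L^\infty}\|T-T_0\|_{L^1}.
\]
By Lemma \ref{closeT}, this is impossible when $\delta$ is small. This proves the first assertion. The second follows from the first and Lemma \ref{compact}. \qed

\section{Properties of the drift function}

It remains to prove Theorem \ref{main}(iv). This section concerns only the potential flow, and we write $(\rho,u)$ for $(\rho_0,u_0)$.

\begin{proposition}\label{axis}
Let $\Omega=\{|x'|<r_0(x_3)\}$, with $r_0$ not constant. Then $u_3>0$ in $\overline\Omega$, and $T_0(a)=T_0(0)+\theta|a|^2+O(|a|^4)$ with $\theta>0$.
\end{proposition}

\begin{proof}
By uniqueness, $\varphi_0$ depends only on $r=|x'|$ and $x_3$. So $T_0$ is radial. The stream function $\Psi=\int_0^rr\rho u_3\,dr$ solves $\dv\big((r\rho)^{-1}\nabla\Psi\big)=0$ in the meridian domain. By the maximum principle, its maximum $m/2\pi$ is attained on the wall. Hopf's lemma gives $u_3>0$ there. Since $\dv(A_0\nabla u_3)=0$ and $q_\pm>0$, we get $u_3>0$ everywhere.

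Let $Q(x_3)$ and $M(x_3)$ be the speed and the Mach number on the axis, and put $\varsigma=-(1-M^2)Q'/(2Q)$. The continuity equation and the relation $\p_ru_3=\p_3u_r$ give
\[
u_r=rQ\varsigma+O(r^3),\qquad u_3=Q+\tfrac12r^2(Q\varsigma)'+O(r^4).
\]
The remainders decay exponentially in $|x_3|$. The streamline with label $a$ is $r=|a|S(x_3)+O(|a|^3)$, where $S'=\varsigma S$ and $S(-\infty)=1$. Along it, $T_0(a)-T_0(0)=\int(1/u_3-1/Q)\,dx_3$. So the expansion holds, and an integration by parts gives
\[
\theta=-\frac12\int_\R\frac{S^2}{Q^2}(Q\varsigma)'\,dx_3=\int_\R\frac{S^2\varsigma}{Q}\Big(\varsigma-\frac{Q'}{Q}\Big)dx_3=\int_\R\frac{S^2\varsigma^2}{Q}\cdot\frac{3-M^2}{1-M^2}\,dx_3 .
\]

Suppose that $\theta=0$. Then $Q$ is constant, and $\psi=\varphi_0-Qx_3-\varphi_0(0)$ vanishes on the axis. It solves $\Delta\psi=c^{-2}u\cdot(\nabla^2\psi)u$. If $b(x_3)r^{2j}$, $j\ge1$, were the first nonzero term of its Taylor expansion in $r$, the terms of order $r^{2j-2}$ would give $4j^2b=0$. So $\psi$ vanishes to infinite order on the axis. By strong unique continuation \cite{Aron}, $\psi\equiv0$. Then the wall is parallel to $e_3$, contrary to the hypothesis.
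\end{proof}

For the general case, let $\Omega_\sigma$ be the image of $\Omega$ under the time $\sigma$ flow of a field $\zeta\in C^\infty_c(\R^3;\R^3)$. Pull the potential equation back to $\Omega$. Its linearization is the conormal problem solved in the proof of Lemma \ref{divcurl}. By the implicit function theorem, the uniformly subsonic potential flow with flux $m$ persists under small deformations, and its pulled back velocity depends on the deformation in a $C^1$ way in $C^{2,\alpha}_\gamma$. Differentiating the weak formulation in $\Omega_\sigma$, we see that the derivative $\dot\varphi$ of the potential at $\sigma=0$ satisfies
\begin{equation}\label{shape}
\int_\Omega A_0\nabla\dot\varphi\cdot\nabla\psi=-\oint_{\p\Omega}\rho\,(\zeta\cdot n)\,u\cdot\nabla\psi\qquad\text{for }\psi\in C_c^\infty(\overline\Omega).
\end{equation}

\begin{proposition}\label{generic}
The property that $T_0$ takes more than one finite value is preserved by small deformations. It can be achieved by an arbitrarily small deformation.
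\end{proposition}

\begin{proof}
The first assertion follows from the continuous dependence of $T_0$ on the nozzle. The flow preserves the measure $\rho\,dx$ and the middle part of $\Omega$ has finite volume, so $T_0$ is finite almost everywhere on $\Sigma_-$. By continuity, if the property fails, then $T_0$ is a finite constant. In that case the set $\{T_0<\infty\}$ is open and closed in $\overline\Omega$, so \eqref{H2} holds.

Suppose that the second assertion is false. After a first small deformation, we may assume that $\Omega$ is not a cylinder, and that the drift of $\Omega_\sigma$ is constant for every $\zeta$ and all small $\sigma$. There is an interior streamline $\Lambda_1$ on which $|u|$ is not constant. Otherwise $|u|\equiv q_-$, so $\varphi_0$ would be harmonic with $|\nabla\varphi_0|$ constant, hence linear, and $\Omega$ would be a cylinder. Let $\Lambda_2$ be another interior streamline, and let $\tau$ be given by \eqref{tau}. Since $s^-=T_0-s^+$ and $T_0$ is constant, $\nabla\tau\to e_3/q_\pm$ exponentially at both ends. Define
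\[
\ell(\psi)=\Big(\int_{\Lambda_1}-\int_{\Lambda_2}\Big)\nabla\psi\cdot\nabla\tau\,dt .
\]

{\bf Step 1. Variation of the drift.} Along an interior streamline of the flow $u^\sigma$ in $\Omega_\sigma$, we have $d\tau/dt=1+(u^\sigma-u)\cdot\nabla\tau$. So its drift is $T_0-\int(u^\sigma-u)\cdot\nabla\tau\,dt$. This is the same for all streamlines. Differentiating at $\sigma=0$, we get $\ell(\dot\varphi)=0$.

For $g\in C_c^\infty(\p\Omega)$ with $\oint g=0$, let $\phi_g$ be the finite energy solution of $\dv(A_0\nabla\phi_g)=0$, $A_0\nabla\phi_g\cdot n=g$. The function $\zeta\cdot n$ in \eqref{shape} is arbitrary. Hence $\ell(\phi_g)=0$ whenever $g=\dv_{\p\Omega}(\eta u)$ with $\eta\in C_c^\infty(\p\Omega)$.

{\bf Step 2. $\ell(\phi_g)=0$ for every $g$ of mean zero.} Transport $g$ along the wall by $\p_tg_t+\dv_{\p\Omega}(g_tu)=0$. By Step 1, $\ell(\phi_{g_t})$ is independent of $t$. As $t\to\infty$, the function $g_t$ stays bounded, and it is supported in a slab of bounded length which moves to $+\infty$. By the argument for \eqref{hole} and interior estimates, $\nabla\phi_{g_t}$ is bounded on $\Lambda_1\cup\Lambda_2$ and decays exponentially away from that slab, uniformly in $t$. In particular $\int u\cdot\nabla\phi_{g_t}\,dt$ has the same value on both streamlines. So in $\ell(\phi_{g_t})$ we may replace $\nabla\tau$ by $\nabla\tau-u/q_+^2$. This field is bounded and decays exponentially downstream. Therefore $\ell(\phi_{g_t})\to0$, and $\ell(\phi_g)=0$.

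{\bf Step 3. Unique continuation.} Fix $g_*\in C_c^\infty(\p\Omega)$ with $\oint g_*=1$. Let $\mathcal N(\cdot,\bar x)$ be the Neumann function with decaying gradient, defined by
\[
\int_\Omega A_0\nabla\mathcal N(\cdot,\bar x)\cdot\nabla\psi=\psi(\bar x)-\oint g_*\psi,\qquad\oint g_*\,\mathcal N(\cdot,\bar x)=0 .
\]
Put $\mathcal G(\bar x)=\ell(\mathcal N(\cdot,\bar x))$. This function is locally integrable, since $|\nabla_x\mathcal N|\le C|x-\bar x|^{-2}$ near the pole. It is smooth up to the wall away from $\Lambda_1\cup\Lambda_2$. Green's representation formula gives
\[
\ell(\psi)=-\int_\Omega\mathcal G\dv(A_0\nabla\psi)+\oint_{\p\Omega}\mathcal G\,A_0\nabla\psi\cdot n
\]
for $\psi\in C_c^\infty(\overline\Omega)$ and for $\psi=\phi_g$. Taking $\psi$ equal to zero near the two curves, we find that $\dv(A_0\nabla\mathcal G)=0$ off these curves, and that $\p_n\mathcal G=0$ on the wall. By Step 2, $\mathcal G$ is constant on the wall. By uniqueness for the Cauchy problem, $\mathcal G$ is constant in the connected set $\Omega\setminus(\Lambda_1\cup\Lambda_2)$. Hence $\ell(\psi)=0$ for all $\psi\in C_c^\infty(\Omega)$.

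Now take $\psi$ supported near $\Lambda_1$. Those $\psi$ which vanish on $\Lambda_1$ show that $\nabla\tau$ is parallel to $u$ there, so $\nabla\tau=u/|u|^2$ on $\Lambda_1$. Then $\int_{\Lambda_1}|u|^{-2}\,d\psi=0$ for all $\psi$. Thus $|u|$ is constant on $\Lambda_1$, which is a contradiction.
\end{proof}

Propositions \ref{axis} and \ref{generic} give part (iv). The proof of Theorem \ref{main} is complete.

\end{document}
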